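\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BP}{\mathbb P}
\newcommand{\BL}{\mathbb L}
\newcommand{\CK}{\mathcal K}
\newcommand{\CP}{\mathcal P}
\newcommand{\CB}{\mathcal B}
\newcommand{\CE}{\mathcal E}
\newcommand{\CO}{\mathcal O}
\newcommand{\FM}{\mathfrak M}
\newcommand{\sS}{\mathsf S}
\newcommand{\sx}{\mathsf x}
\newcommand{\st}{\mathsf t}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
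\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Algebraicity of sheaf counting series]{Algebraicity of sheaf counting series on the Kuznetsov component of a cubic 3-fold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the generating series of Euler characteristics of framed moduli spaces in the Kuznetsov component of a smooth cubic 3-fold. We prove that the series attached to every primitive class is an algebraic function. All these series, and in particular the Euler characteristics of all moduli spaces of primitive class, are determined by two explicit algebraic equations. The equations come from a Hall algebra form of Serre duality, applied to 27 exceptional objects on a hyperplane section. The first invariants agree with the BPS indices of the $E_6$ Minahan--Nemeschansky theory computed by Hollands and Neitzke.
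\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex cubic 3-fold. Its Kuznetsov component
\[\CK_X=\langle \CO_X,\CO_X(1)\rangle^\perp\subseteq D^b(X)\]
carries a natural stability condition \cite{BMMS,BLMS}. We write $M(v)$ for the moduli space of semistable objects of numerical class $v$. The lattice $\Lambda$ of numerical classes has a basis $v_0,v_1$, where $v_0$ is the class of the ideal sheaf of a line. An autoequivalence preserving semistability acts on $\Lambda$ with order 6 and sends $v_0$ to $v_1$, so it is enough to consider classes
\[v=av_0+bv_1\,,\qquad a\geq 1,\ b\geq 0\,.\]
When $v$ is primitive, $M(v)$ is a smooth projective variety of dimension $a^2+ab+b^2+1$ \cite{LLPZ}. The first two examples are the Fano surface of lines and the blow-up of the theta divisor of the intermediate Jacobian at its singular point.

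As usual, non-primitive classes are handled by adding a framing. Given a primitive $v$, we choose an auxiliary object $P$ and let $N_{nv}$ be the space of semistable objects $E$ of class $nv$ together with a map $P\to E$ that generates $E$. These spaces are smooth and proper (see Section \ref{subsec: framed}), and the series
\begin{equation}\label{eq: Zv}
Z_v(t)\coloneqq\Big(\sum_{n\geq 0}e(N_{nv})\,t^n\Big)^{1/\chi(P,v)}=1+e(M(v))\,t+\ldots
\end{equation}
does not depend on $P$. Here $e$ is the topological Euler characteristic.

A basic problem in sheaf counting is to decide what kind of function such a series is. For stable pairs on Fano 3-folds, Karpov and Moreira \cite{KM} proved that the descendent series are rational and symmetric under $q\leftrightarrow q^{-1}$; rationality was obtained independently in \cite{AJ}. When one sums over the multiples of a class, as in \eqref{eq: Zv}, the model to follow is that of quivers, where algebraic functions appear \cite{KS,GP,Re}. The methods for quivers start from a stability condition for which the moduli spaces are trivial. On $\CK_X$ no deformation of the stability condition changes the moduli spaces \cite[Corollary 1.2]{LLPZ}, so there is no such starting point.

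Our main result is that algebraicity holds nevertheless.

\begin{thm}\label{thm: main}
For every smooth cubic 3-fold and every primitive $v\in\Lambda$, the series $Z_v(t)$ is algebraic over $\BQ(t)$. For the class of a line we have $Z_{v_0}=r^3$, where $r=1+9t+\ldots$ is determined by
\[t+2+t^{-1}=\frac{r(r+8)}{r-1}\,.\]
\end{thm}

We deduce Theorem \ref{thm: main} from a formula which determines all the series $Z_v$ at once. Let $k=k(x)=1-6x+\ldots$ be the power series defined by
\begin{equation}\label{eq: k}
x=\frac{k(1-k)}{(1+k)(2+k)}\,,
\end{equation}
and set
\begin{equation}\label{eq: mDelta}
m(x,y)=1+x+\frac{4y}{k^2(1+k)^2}\,,\qquad \Delta(x,y)=x+\frac{4y}{(1+k)^2}+\frac{4xy}{k^2}\,.
\end{equation}
For $v=av_0+bv_1$ with $a,b\geq1$ coprime, consider the automorphism of $\BQ[[x,y]]$
\begin{equation}\label{eq: Kab}
K_{a,b}\colon\quad x\mapsto x\,Z_v(x^ay^b)^{b}\,,\qquad y\mapsto y\,Z_v(x^ay^b)^{-a}\,.
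\end{equation}
Let $K$ be the composition of all the $K_{a,b}$, with $b/a$ increasing from left to right. The factors are recovered from $K$ by induction on the degree.

\begin{thm}\label{thm: formula}
The series $x'=K(x)$ and $y'=K(y)$ are the unique solution of
\begin{equation}\label{eq: twoequations}
\frac{m(y',x')^3}{x'y'}=\frac{m(x,y)^3}{xy}\,,\qquad
\frac{\Delta(y',x')}{m(y',x')^2}=\frac{\Delta(x,y)}{m(x,y)^2}
\end{equation}
for which $x'/x$ and $y'/y$ are power series with constant term 1.
\end{thm}

The part of the answer with $a=1$ is especially simple.

\begin{cor}\label{cor: heightone}
We have
\[\sum_{b\geq 0}e\big(M(v_0+bv_1)\big)\,y^b=\frac{(1-14y+y^2)^{3/2}-1+21y-21y^2+y^3}{2y^2}\,.\]
\end{cor}

\begin{remark}
The same results hold for prime Fano 3-folds of genus 8, whose Kuznetsov components are equivalent to those of cubics \cite{Ku}.
\end{remark}

\begin{remark}
Our results concern Euler characteristics rather than general descendent integrals, and they give no new cases of the rationality conjecture for stable pairs. The equation for $Z_{v_0}$ is invariant under $t\leftrightarrow t^{-1}$, which recalls the symmetry in \cite{KM}. We have not proved such a symmetry for the other classes.
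\end{remark}

\subsection{Serre duality and strategy of proof}
The first step is a reduction to a smooth hyperplane section $Y\subseteq X$. Its equation defines a holomorphic 1-form on every $N_v$, whose zero locus is a framed moduli space in the Kuznetsov component $\CK_Y$ of the cubic surface (Proposition \ref{prop: localization}). For the Fano surface this is the classical fact that a general 1-form vanishes at the 27 lines of a hyperplane section \cite{CG}. Kr\"amer \cite{Kr} related that fact to an $E_6$ symmetry of the Fano surface and the theta divisor.

The category $\CK_Y$ contains 27 stable exceptional objects $G$ of minimal class. For each of them, Serre duality identifies $\Ext^1(G,F)$ with the dual of a space $\Hom(F,\tau G)$. We count maps $G\to F$ and maps $F\to\tau G$ by factoring them through their images, and compare the results (Proposition \ref{prop: hall}). Arguments of this type are familiar from stable pairs \cite{Br}, quiver moduli \cite{Re} and cluster characters \cite{CC}. One identity does not determine the invariants, but the 27 identities together are heavily overdetermined. They force the invariants to be symmetric under the Weyl group of $E_6$, and their expansion to fourth order in the $E_6$ variables gives \eqref{eq: k} and \eqref{eq: twoequations}.

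To pass from Theorem \ref{thm: formula} to Theorem \ref{thm: main}, we attach to each $v$ a family of rational curves on a fixed affine symplectic surface. The coordinates of this surface play the role of the theta functions of \cite{GHK}. This step is pure algebra, and we begin with it in Section \ref{sec: algebra}.

\subsection{An example: moduli spaces of small dimension}
Expanding \eqref{eq: twoequations} gives the following values.
\[
\begin{array}{c|cccccc}
(a,b)&(1,0)&(1,1)&(1,2)&(1,3)&(2,3)&(1,4)\\ \hline
\dim M(v)&2&4&8&14&20&22\\
e(M(v))&27&81&432&3024&17280&24624
\end{array}
\]
The number 27 is an input to the proof, but 81 is not, and it can be checked directly. By \cite{B+}, the space $M(v_0+v_1)$ is the blow-up of the theta divisor at its triple point, with exceptional divisor $X$. A smooth theta divisor in dimension 5 has Euler characteristic $5!$, the triple point has Milnor number $2^5$, and $e(X)=-6$. This gives $120-32-1-6=81$.

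\subsection{Comparison with \cite{HN}}
Define rational numbers $J(nv)$ by
\begin{equation}\label{eq: J}
Z_v(t)=\exp\Big(\sum_{n\geq1}nJ(nv)\,t^n\Big)\,.
\end{equation}
They are the generalized Euler characteristics of the moduli stacks, in the spirit of \cite{Jo}. The usual multiple cover formula $(-1)^{n-1}J(nv_0)=\sum_{d|n}d^{-2}\,\Omega(n/d)$ and Theorem \ref{thm: main} give
\[\Omega(1),\ldots,\Omega(6)=27,\ -54,\ 240,\ -1620,\ 12960,\ -114204\,.\]
Hollands and Neitzke \cite{HN} used spectral networks to compute BPS indices of the $E_6$ Minahan--Nemeschansky theory along a few rays in its charge lattice. Our values of $\Omega(4)$ and $\Omega(6)$ agree with their (1.3) and (1.1), and the branch point $7-4\sqrt3$ of $Z_{v_0}$ agrees with their growth rate (1.2). They ask for closed formulas for general charges. We expect Theorem \ref{thm: formula} to be the answer, although we do not prove that their definition of the indices agrees with ours.

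\section{Algebraicity of wall functions}\label{sec: algebra}

No moduli spaces appear in this section. Let $k=k(x)$ be as in \eqref{eq: k}, let $s(x)=4/(k^2(1+k)^2)$, and consider
\begin{equation}\label{eq: Phi}
\Phi(x,y;\ep)=1+xe^{\ep}+y\,s(x)\,e^{-k(x)\ep}\,.
\end{equation}
At $\ep=0$ we have $\Phi=m$ and $\Phi^2\,\partial_\ep^2\log\Phi=\Delta$. Let $\Gamma(x,y)$ be the value of $\Phi^3\,\partial_\ep^3\log\Phi$ at $\ep=0$. We define
\[T=\frac{m}{(xy)^{1/3}}\,,\qquad V=\frac{\Delta}{(xy)^{2/3}}\,,\qquad U=\frac{\Gamma}{xy}\,,\]
and we write $\vartheta(x,y)=(T,V,U)(x,y)$ and $\vartheta^\dagger(x,y)=(T,V,-U)(y,x)$. Note that $m,\Delta,\Gamma$ are polynomials in $y$.

\subsection{A symplectic surface}

\begin{lemma}\label{lem: surface}
We have
\[U^2=T^2V^2-4T^3-4V^3\quad\text{and}\quad 3\,dT\wedge dV=U\,d\log x\wedge d\log y\,.\]
\end{lemma}

\begin{proof}
Put $n=k(1+k)$, $\kappa=1+2k$, $B=(1+k)(2+k)$ and $q=Bsy$. Then $\kappa^2=1+4n$, and
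\begin{gather*}
Bm=q+2\kappa\,,\qquad B^2\Delta=n(\kappa q+2-n)\,,\qquad B^3xy=\tfrac14n^3(2-n)q\,,\\
B^3\Gamma=n\big((1+n)q^2+\kappa(4-5n)q+2(1+n)(2-n)\big)\,,\\
d\log x\wedge d\log y=\frac{2-4n}{n(2-n)}\,dk\wedge d\log q\,.
\end{gather*}
The factors $B$ cancel in $T,V,U$. After clearing denominators, the two claims are identities between polynomials in $q$ of degrees 4 and 2, and they follow by comparing coefficients.
\end{proof}

Let $\Sigma\subseteq\BC^3$ be the surface $U^2=T^2V^2-4T^3-4V^3$. Its only singular point is the origin, which is a $D_4$ singularity. Hence $\omega=3\,dT\wedge dV/U$ extends to a regular 2-form on the minimal resolution $\widetilde\Sigma$. By Lemma \ref{lem: surface}, both $\vartheta$ and $\vartheta^\dagger$ take values in $\Sigma$ and pull $\omega$ back to $d\log x\wedge d\log y$.

\begin{lemma}\label{lem: unique}
The equations \eqref{eq: twoequations} have at most one solution of the form $x'=xe^{\alpha}$, $y'=ye^{\beta}$, with $\alpha,\beta$ power series without constant term.
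\end{lemma}

\begin{proof}
Suppose that two solutions agree in degrees less than $d$, and that their difference in degree $d$ is $(\dot\alpha,\dot\beta)$. The first equation reads $m(y',x')=e^{(\alpha+\beta)/3}m(x,y)$, and its degree $d$ part gives $\dot\alpha+\dot\beta=0$. The second then reads $\Delta(y',x')=e^{2(\alpha+\beta)/3}\Delta(x,y)$. Since $\Delta=x+y+\ldots$, its degree $d+1$ part gives $(x-y)\dot\alpha=0$.
\end{proof}

\subsection{Rational curves on $\Sigma$}

\begin{proposition}\label{prop: algebraic}
Let $K$ be an ordered composition of automorphisms of the form \eqref{eq: Kab}, built from arbitrary series $Z_v\in1+t\BQ[[t]]$. If $K(\vartheta^\dagger)=\vartheta$, then every $Z_v$ is algebraic over $\BQ(t)$.
\end{proposition}

\begin{proof}
Fix $(a,b)$, write $Z=Z_v$, and factor $K=K_<\circ K_{a,b}\circ K_>$ according to slope. Give $x$ degree $-b$ and $y$ degree $a$. Let $t=x^ay^b$, let $p$ be a Laurent monomial of degree 1, and let $L=\BC((t^{1/3}))$. A power series in $x,y$ whose degrees are bounded above defines an element of $L((p^{-1}))$, and one whose degrees are bounded below defines an element of $L((p))$.

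Put $(x_-,y_-)=K_<^{-1}(x,y)$ and $(x_+,y_+)=K_{a,b}K_>(x,y)$. The monomials used by $K_<$ have negative degree, and those used by $K_>$ have positive degree. Therefore
\begin{align*}
x_-&=x\big(1+O(p^{-1})\big)\,,& y_-&=y\big(1+O(p^{-1})\big)\,,\\
x_+&=xZ(t)^b\big(1+O(p)\big)\,,& y_+&=yZ(t)^{-a}\big(1+O(p)\big)\,.
\end{align*}
The hypothesis says that
\[\vartheta(x_-,y_-)=\vartheta^\dagger(x_+,y_+)\,.\]
Up to monomial factors, $\vartheta$ is polynomial in $y$ and $\vartheta^\dagger$ is polynomial in $x$. So the degrees on the left are bounded above and those on the right are bounded below. Both sides are thus a triple of elements of $\mathcal R=L[p^{\pm1/3}]$, that is, a morphism $\operatorname{Spec}\mathcal R\to\Sigma$. This morphism is non-constant and its source is a regular curve, so it lifts to $\varphi\colon\operatorname{Spec}\mathcal R\to\widetilde\Sigma$.

Let $\partial$ be any derivation of the abstract field $L$ over $\BC(t)$, and let $\delta=t\,d/dt$. Extend both coefficientwise to Laurent series in $p^{\pm1/3}$. Since $\omega$ is regular on $\widetilde\Sigma$, the element $\psi=(\varphi^*\omega)(\partial,\delta)$ lies in $\mathcal R$.

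We compute the expansions of $\psi$ at both ends. The series $\vartheta(x_-,y_-)$ converges $p^{-1}$-adically and the coefficients of $\vartheta$ are constants, so the chain rule applies. The same holds for $\vartheta^\dagger(x_+,y_+)$, $p$-adically. Hence
\[\psi=\partial\log x_\pm\cdot\delta\log y_\pm-\partial\log y_\pm\cdot\delta\log x_\pm\,.\]
The derivation $\partial$ kills $x$ and $y$. The lower sign therefore gives $\psi=O(p^{-1})$, and the upper sign gives
\[\psi=\partial\log Z\cdot(b\,\delta\log y+a\,\delta\log x)+O(p)=\partial\log Z+O(p)\,.\]
A Laurent polynomial with these two expansions is zero, so $\partial Z=0$. In characteristic 0, an element killed by all derivations over $\BC(t)$ is algebraic over $\BC(t)$. As $Z$ has rational coefficients, it is algebraic over $\BQ(t)$.
\end{proof}

\section{Moduli spaces in the Kuznetsov component}

\subsection{The stability condition}
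Let $A_X$ be the homogeneous coordinate ring of $X$. By \cite{Or}, $\CK_X$ is the graded singularity category of $A_X$, or equivalently a category of graded matrix factorizations. We write $(1)$ for its grading shift. We have $(3)=[2]$, and the Serre functor is $\sS=(1)[1]$, also at the level of dg categories \cite{BFK}.

We use the following known facts about the stability condition of \cite{BLMS}.
\begin{enumerate}
\item The functor $\sS$ preserves it up to the action of $\widetilde{\mathrm{GL}}{}^+_2(\mathbb R)$, and $M(v_0)$ is the Fano surface of lines \cite{PY}. This surface has Euler characteristic 27 \cite{CG}.
\item Semistability is an open condition. The stack $\FM(v)$ of semistable objects of class $v$ and given phase is of finite type and has a proper good moduli space $M(v)$ \cite{BLMNPS,AHLH}.
\item The space $M(v)$ is non-empty for every $v\neq0$ \cite[Theorem 1.1]{LLPZ}.
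\end{enumerate}

Since $\sS^3=[5]$, the element of $\widetilde{\mathrm{GL}}{}^+_2(\mathbb R)$ in (1) is conjugate to the rotation by $5\pi/3$. We choose the stability condition in its orbit so that it is equal to this rotation, and so that ideal sheaves of lines have phase 0. The slicing $\CP$ then satisfies
\[\CP(\theta)(1)=\CP(\theta+\tfrac23)\,.\]
The autoequivalence $\tau=(2)[-1]$ raises phases by $\frac13$. We put $v_j=\tau^jv_0$, so that $v_2=v_1-v_0$.

From $\chi(v_0,v_0)=-1$ and Serre duality we get $\chi(v_0,v_1)=0$ and $\chi(v_1,v_0)=-1$. In particular $v_0,v_1$ is a basis of the rank 2 lattice $\Lambda$. The antisymmetrized form $\langle v,v'\rangle=\chi(v,v')-\chi(v',v)$ satisfies $\langle v_0,v_1\rangle=1$. If $v,v'$ have phases $\theta,\theta'$, then $\chi(v,v')$ is a positive multiple of $\cos\pi(\theta'-\theta-\frac56)$.

\subsection{Framed moduli spaces}\label{subsec: framed}
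Fix the phase $\theta$ of a non-zero class, and choose a non-zero semistable object $P$ with phase in $(\theta-1,\theta-\frac23)$. For $0\neq E\in\CP(\theta)$, Serre duality shows that $\Ext^j(P,E)=0$ for $j\neq0$, and $\chi(P,E)>0$ by the previous paragraph. Thus $\Hom(P,-)$ is exact and faithful on the finite length abelian category $\CP(\theta)$.

Every map $P\to E$ factors through a unique smallest subobject of $E$ in $\CP(\theta)$. We say that the map \emph{generates} $E$ if this subobject is $E$ itself. Let $N_v$ be the stack of generating maps with $E$ of class $v$.

\begin{lemma}
The stack $N_v$ is a smooth and proper algebraic space of dimension $\chi(P,v)-\chi(v,v)$. If $v$ is primitive, it is a $\BP^{\chi(P,v)-1}$-bundle over $M(v)$.
\end{lemma}

\begin{proof}
The stack $\FM(v)$ is smooth, since $\Ext^2(E,E)$ is dual to $\Hom(E,\sS E[-2])=0$. Let $\mathcal V$ be the vector bundle on $\FM(v)$ with fiber $\Hom(P,E)$. Its total space is affine over $\FM(v)$, and scalars act on $\mathcal V$ with weight 1. So the total space again has good moduli space $M(v)$.

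A filtration of a point of the total space is a $\BZ$-filtration $E_{\geq j}$ in $\CP(\theta)$ such that the map from $P$ factors through $E_{\geq0}$. The corresponding weight of $\det\mathcal V$ is $\sum_jj\dim\Hom(P,\mathrm{gr}_jE)$. All these weights are non-negative if and only if the map generates $E$. Hence $N_v$ is the semistable locus of a line bundle. On a stack with a good moduli space, such a locus is open and has a good moduli space which is proper over the original one \cite[Section 5.6]{HL}.

An automorphism $\sigma$ of $E$ fixing a generating map has $\ker(\sigma-1)=E$. So $N_v$ has trivial stabilizers and is its own good moduli space. For the last claim, a semistable object of primitive class is stable, so every non-zero map generates it.
\end{proof}

\section{Reduction to a cubic surface}

Let $Y=X\cap\{\ell=0\}$ be a smooth hyperplane section, and let $\CK_Y$ be the graded singularity category of $A_Y=A_X/(\ell)$. By \cite{Or}, it is equivalent to $\CO_Y^\perp\subseteq D^b(Y)$. Again $(3)=[2]$, but now the Serre functor is $\sS_Y=(2)$. In terms of $\tau=(2)[-1]$, Serre duality reads
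\begin{equation}\label{eq: serre}
\Ext^1(F,F')=\Hom(F',\tau F)^\vee\,.
\end{equation}
Restriction of scalars $i_*\colon\CK_Y\to\CK_X$ and its left adjoint $i^*$ commute with $(1)$. The Koszul resolution of $A_Y$ gives exact triangles
\begin{equation}\label{eq: triangles}
E(-1)\xrightarrow{\ \ell\ }E\to i_*i^*E\,,\qquad i^*i_*F\to F\to F(-1)[2]=F(2)\,.
\end{equation}
The second triangle yields an exact sequence
\begin{equation}\label{eq: les}
\Hom(F(2),F')\to\Hom(F,F')\to\Hom(i_*F,i_*F')\to\Hom(\tau F,F')\to\Ext^1(F,F')\to\Ext^1(i_*F,i_*F')\,.
\end{equation}

\subsection{The induced slicing}
Let $\CP_Y(\theta)$ be the category of objects $F$ with $i_*F\in\CP(\theta)$. The next lemma follows the method of Polishchuk \cite{Po}; see \cite[Corollary 5.4]{ALT} for general hypersurfaces. We include a short proof.

\begin{lemma}\label{lem: slicing}
The categories $\CP_Y(\theta)$ form a slicing of $\CK_Y$.
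\end{lemma}

\begin{proof}
Both categories are proper and $(6)=[4]$, so $\Hom(F,F'(2n))=0$ for fixed objects and $|n|\gg0$. In particular the composite $F\to F(2n)$ vanishes for large $n$. By \eqref{eq: triangles}, $F$ is then a summand of an iterated extension of the objects $i^*i_*F(2j)$. So $i_*$ is conservative, and the image of $i^*$ generates $\CK_Y$.

If $F$ and $F'$ are semistable and $F$ has the larger phase, then \eqref{eq: les} shows that $\Hom(F,F')$ is a quotient of $\Hom(F(2n),F')$ for every $n\geq0$. Hence it vanishes.

It remains to lift to $F$ each truncation $E\to i_*F\to E'$, where $E\in\CP(>\theta)$ and $E'\in\CP(\leq\theta)$. Let $F_1$ be the cone of $i^*E\to F$. The octahedral axiom gives a triangle $E(-1)[1]\to E'\to i_*F_1$, whose first map vanishes for phase reasons. So $i_*F_1=E'\oplus E(2)$.

Iterating, we get a sequence $F\to F_1\to F_2\to\ldots$ with $i_*F_n=E'\oplus E(2n)$. The cohomological functor $H=\varinjlim\Hom(-,F_n)$ satisfies $H(i^*C)=\Hom(C,E')$ for $C\in\CK_X$. As the objects $i^*C$ generate, $H$ is of finite type. It is therefore representable \cite{BK}, say by $F'$. The natural map $F\to F'$ lifts $i_*F\to E'$.
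\end{proof}

\begin{lemma}\label{lem: image}
The functor $i_*\colon\CP_Y(\theta)\to\CP(\theta)$ is fully faithful and injective on $\Ext^1$. Its image consists of the objects $E$ for which $\ell\colon E\to E(1)$ vanishes, and it is closed under subobjects.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq: les}, since $F(2)$ and $\tau F$ have phase larger than $\theta$. Clearly $\ell$ vanishes on $i_*F$. Conversely, if $\ell$ vanishes on $E$, then $i_*i^*E=E\oplus E(-1)[1]$, and the summands have phases $\theta$ and $\theta+\frac13$. The last Harder--Narasimhan factor $F$ of $i^*E$ then satisfies $i_*F=E$.

Finally, suppose that $\ell$ vanishes on $E$ and let $E'\subseteq E$. Then $\ell\colon E'\to E'(1)$ factors through $(E/E')(1)[-1]$. This object has phase $\theta-\frac13$, so the map is zero.
\end{proof}

The objects $F\in\CP_Y(\theta)$ with $[i_*F]=v$ form an open substack $\FM_Y(v)$ of the stack of objects of $\CK_Y$. It is smooth, because $\Ext^2(F,F)=0$ by Serre duality. If $C$ generates $\CK_X$, then $i^*C$ generates $\CK_Y$, and $\Ext^*(i^*C,F)=\Ext^*(C,i_*F)$ is bounded on $\FM_Y(v)$. So this stack is of finite type by \cite[Proposition 3.20]{TV}.

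\subsection{The lattice}
Let $\Lambda_Y$ be the Grothendieck group of $\CK_Y$, which has rank 8. Let $R$ be the root lattice of $E_6$, with its positive definite form $(-,-)$, and let $R^\vee$ be the weight lattice.

\begin{lemma}\label{lem: lattice}
There is an embedding $\Lambda_Y\subseteq\Lambda\oplus R^\vee$, written $w=(v,\nu)$, such that $v=i_*w$, the kernel of $i_*$ is $R$, and $\tau(v,\nu)=(\tau v,-\nu)$. The Euler form is
\[\chi(w,w')=\chi_0(v,v')+(\nu,\nu')\,,\qquad\big(\chi_0(v_i,v_j)\big)_{i,j=0,1}=\frac13\begin{pmatrix}-1&1\\-2&-1\end{pmatrix}.\]
Moreover $\chi(w,w)\equiv\chi(v,v)\bmod2$.
\end{lemma}

\begin{proof}
The rank $r$ and the first Chern class are coordinates on $\Lambda_Y$. With $d=-K_Y\cdot c_1$, Riemann--Roch gives $\langle w,w'\rangle=rd'-r'd$. The radical of this form is $K_Y^\perp\subseteq\operatorname{Pic}Y$, on which $\chi$ is minus the intersection form. So the radical is $R$, and the form on $\Lambda_Y/R$ is unimodular.

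The radical is also the sublattice fixed by $\sS_Y=(2)$. Since $(2)$ has no fixed vectors in $\Lambda$, we have $i_*R=0$. By \eqref{eq: triangles},
\[\chi(i_*w,i_*w')=\chi(w,w')-\chi(\sS_Yw,w')\,,\]
and the last term is symmetric because $\sS_Y^3=1$ on $\Lambda_Y$. Hence $i_*$ preserves $\langle-,-\rangle$ and induces an isomorphism $\Lambda_Y/R\simeq\Lambda$.

The decomposition $\Lambda_Y\otimes\BQ=\operatorname{im}(\sS_Y-1)\oplus R_\BQ$ is orthogonal for $\chi$ on both sides, and it defines $\nu$ and $\chi_0$. Put $c=\chi_0(v_0,v_0)=\chi_0(v_1,v_1)$. By \eqref{eq: serre} we have $\chi_0(v_0,v_1)=-c$ and $\chi_0(v_1,v_0)=\chi_0(v_1,v_1-v_2)=2c$. Then $\langle v_0,v_1\rangle=1$ gives $c=-\frac13$.

Finally, $3\chi(w,w)=\chi(v,v)+3(\nu,\nu)$, and $3(\nu,\nu)$ is even for every $\nu\in R^\vee$.
\end{proof}

The Weyl group $W$ of $E_6$ acts trivially on $R^\vee/R$, so its action on $\nu$ preserves $\Lambda_Y$.

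\subsection{Zeros of a holomorphic 1-form}
Let $N^Y_v=\FM_Y(v)\times_{\FM(v)}N_v$. By Lemma \ref{lem: image}, it parametrizes the generating maps $i^*P\to F$. It is a smooth algebraic space, and its part $N^Y_w$ of class $w$ has dimension $\chi(P,v)-\chi(w,w)$.

\begin{proposition}\label{prop: localization}
The space $N^Y_v$ is the zero scheme of a holomorphic 1-form on $N_v$, and $e(N_v)=e(N_v^Y)$.
\end{proposition}

\begin{proof}
Let $\CE$ be the universal object. By Serre duality, the cotangent complex of $\FM(v)$ is
\[\RHom(\CE,\CE)^\vee[-1]=\RHom(\CE,\CE(1))\,.\]
Multiplication by $\ell$ is a section of this complex, and we let $\alpha$ be its pullback to a 1-form on $N_v$. Since $N_v\to\FM(v)$ is smooth, the zero scheme $\mathcal Z$ of $\alpha$ parametrizes the families on which $\ell$ vanishes. So we have a morphism $N_v^Y\to\mathcal Z$, which is bijective on points by Lemma \ref{lem: image}.

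The tangent space to $N_v$ fits in an exact sequence
\[0\to\End(E)\to\Hom(P,E)\to TN_v\to\Ext^1(E,E)\to0\,.\]
The sequence for $N_v^Y$ has the same first two terms, and its last term $\Ext^1(F,F)$ injects into $\Ext^1(E,E)$. A tangent vector to $\mathcal Z$ gives a self-extension of $E$ on which $\ell$ vanishes. By Lemma \ref{lem: image}, this extension comes from $\CP_Y(\theta)$. Thus $N_v^Y\to\mathcal Z$ is an isomorphism on tangent spaces. As the source is smooth, the morphism is an isomorphism.

Holomorphic 1-forms on a smooth proper algebraic space are closed. So the derivative of $\alpha$ along $\mathcal Z$ is a symmetric map $TN_v\to\Omega_{N_v}$. Its kernel is $T\mathcal Z$, hence its cokernel is $\Omega_{\mathcal Z}$. The excess intersection formula for $c_{\mathrm{top}}(\Omega_{N_v})$ gives
\[(-1)^{\dim N_v}e(N_v)=\sum_w(-1)^{\dim N^Y_w}e(N^Y_w)\,,\]
and all the signs agree by Lemma \ref{lem: lattice}.
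\end{proof}

\begin{lemma}\label{lem: 27}
The stack $\FM_Y(v_0)$ has exactly 27 points. They are exceptional objects $G_\lambda$ of class $(v_0,\lambda)$, where $\lambda$ runs over the set $\Pi$ of weights of a 27-dimensional representation of $E_6$.
\end{lemma}

\begin{proof}
A semistable object $F$ of class $(v_0,\nu)$ is stable, so
\[-\tfrac13+(\nu,\nu)=\chi(F,F)=1-\dim\Ext^1(F,F)\,.\]
Thus $\nu\neq0$ and $(\nu,\nu)\leq\frac43$, which is the minimal norm in $R^\vee$. It follows that $F$ is exceptional, and that $\nu$ is one of the 27 minimal vectors of a fixed coset of $R$.

Two such objects with the same class have Euler pairing 1, so there is a non-zero map between them and they are isomorphic. By Proposition \ref{prop: localization}, their number is $e(M(v_0))=27$.
\end{proof}

We will use the following standard properties of $\Pi$. It is a $W$-orbit, $\sum_{\lambda\in\Pi}\lambda=0$, and $\sum_{\lambda\in\Pi}(\nu,\lambda)\lambda=6\nu$ for all $\nu$. It contains 45 triples with sum zero, corresponding to the tritangent planes of $Y$, and every weight lies in 5 of them.

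\section{A Hall algebra identity}

\subsection{The quantum torus}
For a finite type stack with affine stabilizers we write $[-]\in\BQ(u)$ for its Hodge--Deligne series with both variables equal to $u$, and we put $\BL=u^2$. For an algebraic space this is a polynomial, whose value at $u=1$ is the Euler characteristic.

Consider the $\BQ(u)$-algebra with basis $\sx^w$, where $w=(av_0+bv_1,\nu)\in\Lambda_Y$ and $a,b\geq0$, and with product
\[\sx^w\sx^{w'}=\BL^{-\chi(w',w)}\sx^{w+w'}\,.\]
We complete it with respect to $a+b$. At $u=1$ it becomes commutative, and we then write $\sx^w=x^ay^bz^\nu$. A linear function $\xi\colon\Lambda_Y\to\BZ$ defines an automorphism $\st_\xi(\sx^w)=\BL^{\xi(w)}\sx^w$, and for every element $B$ we have
\begin{equation}\label{eq: commute}
\sx^wB=\st_{\langle w,-\rangle}(B)\,\sx^w\,.
\end{equation}

Let $\CB=\CP_Y([0,\frac13])$. By Serre duality, $\Ext^j$ vanishes between objects of $\CB$ for $j\neq0,1$. So the stack of extensions of $F''$ by $F'$ has class $\BL^{-\chi(F'',F')}$. Consequently, the generating series of extensions of one family of objects of $\CB$ by another is the product of the two series, with the subobject on the left \cite{Jo,Br}. All the families below are constructible in stacks of finite type.

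Let $A_\theta$ and $A$ be the generating series of the stacks of objects of $\CP_Y(\theta)$ and of $\CB$. Harder--Narasimhan filtrations give
\[A=A_{1/3}\,A_\circ\,A_0\,,\]
where $A_\circ$ is the product of the $A_\theta$ with $0<\theta<\frac13$, in order of decreasing phase. Monomials of the same phase commute, so we can write
\[A_\theta=\exp\Big(\sum_w\frac{J_w(u)}{\BL-1}\,\sx^w\Big)\,.\]

\begin{lemma}\label{lem: nopoles}
The function $J_w(u)$ is regular at $u=1$. Its value $J(w)$ satisfies $J(\tau w)=J(w)$, and $\sum_\nu J(v,\nu)$ is the number $J(v)$ of \eqref{eq: J}. In particular, $Z_v$ does not depend on $P$.
\end{lemma}

\begin{proof}
Let $\xi=\chi(i^*P,-)$. We count all maps $i^*P\to F$ according to the subobject they generate, and find $\st_\xi(A_\theta)=\big(\sum_w[N^Y_w]\sx^w\big)A_\theta$. Hence
\[\sum_w[N_w^Y]\,\sx^w=\exp\Big(\sum_w\frac{\BL^{\xi(w)}-1}{\BL-1}J_w(u)\,\sx^w\Big)\,.\]
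Since $\xi(w)=\chi(P,v)>0$, regularity follows. Now set $u=1$ and $z=1$, and apply Proposition \ref{prop: localization}. The invariance under $\tau$ holds because $\tau$ is an autoequivalence preserving the slicing up to translation.
\end{proof}

For each $\theta$ and $\xi$, the series $A_\theta^{-1}\st_\xi(A_\theta)$ is thus regular at $u=1$, with value $\exp\sum_w\xi(w)J(w)\sx^w$. By \eqref{eq: commute}, conjugation by $A_\theta$ preserves regularity. Multiplying over the phases, we find that $A_\circ^{-1}\st_\xi(A_\circ)$ is regular with value $e^{\xi(C)}$, for a series $C$ with coefficients in $\Lambda_Y\otimes\BQ$ of the form
\begin{equation}\label{eq: C}
C=(C_0v_0+C_1v_1,\ C_R)=\sum_{a,b\geq1}\sum_\nu J(w)\,w\;x^ay^bz^\nu+\ldots
\end{equation}
The omitted terms involve products of at least two invariants $J(w)$ with $a,b\geq1$, so they are divisible by $x^2$.

By \eqref{eq: commute}, the automorphism $B\mapsto A_\circ^{-1}BA_\circ$ specializes at $u=1$ to
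\[\widehat K\colon\quad x\mapsto xe^{C_1}\,,\quad y\mapsto ye^{-C_0}\,,\quad z\mapsto z\,.\]
At $z=1$, a single phase contributes the automorphism \eqref{eq: Kab}. Hence $\widehat K$ specializes at $z=1$ to the automorphism $K$ of Theorem \ref{thm: formula}.

\subsection{The 27 identities}
For $\lambda\in\Pi$ we put
\[S_\lambda(y,z)=\exp\sum_{b\geq1}\sum_\nu\Big(\frac{2b}3-(\lambda,\nu)\Big)J(bv_1,\nu)\,y^bz^\nu\,.\]

\begin{proposition}\label{prop: hall}
For every $\lambda\in\Pi$ we have
\begin{equation}\label{eq: main}
\widehat K\big(1+yz^{-\lambda}+xz^\lambda S_\lambda(y,z)\big)=e^{(C_1-C_0)/3+(\lambda,C_R)}\big(1+xz^\lambda+yz^{-\lambda}S_\lambda(x,z^{-1})\big)\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $G=G_\lambda$, let $g$ be its class, and let $\st=\st_{\chi(g,-)}$. Let $H$ and $H'$ be the generating series of the stacks of all maps $G\to F$ and of all maps $F\to\tau G$, with $F\in\CB$, graded by the class of $F$. By \eqref{eq: serre},
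\[\dim\Hom(G,F)=\chi(G,F)+\dim\Hom(F,\tau G)\,,\]
so $H=\st(H')$.

We factor a map $G\to F$ through its image in the heart $\CP_Y((-\frac23,\frac13])$. The category $\CB$ is closed under quotients in this heart, so the image and the cokernel lie in $\CB$. The coordinate $a$ is non-negative on the heart and vanishes exactly on $\CP_Y(\frac13)$. The kernel has phases at most 0, so if it is non-zero it has $a\geq1$. Since $G$ has $a=1$, the image is either $G$ or an object of $\CP_Y(\frac13)$. Therefore
\[H=(\sx^g+Q)A\,,\]
where $Q=1+\ldots$ counts the quotients of $G$ lying in $\CP_Y(\frac13)$.

Dually, we use the heart $\CP_Y([0,1))$, in which $\CB$ is closed under subobjects, and the coordinate $b$. This gives $H'=A(\sx^{\tau g}+Q')$, where $Q'=1+\ldots$ counts the subobjects of $\tau G$ lying in $\CP_Y(0)$. We have obtained
\[(\sx^g+Q)A_{1/3}A_\circ A_0=\st\big(A_{1/3}A_\circ A_0(\sx^{\tau g}+Q')\big)\,.\]
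The terms with $a=0$ and with $b=0$ give
\[QA_{1/3}=\st\big(A_{1/3}(1+\sx^{\tau g})\big)\,,\qquad(1+\sx^g)A_0=\st(A_0Q')\,.\]
We use these to eliminate $Q$ and $Q'$, and multiply by $\st(A_{1/3})^{-1}$ on the left and by $A_0^{-1}$ on the right. The result is
\[\Big(1+\st(\sx^{\tau g})+\st(A_{1/3})^{-1}\sx^gA_{1/3}\Big)A_\circ=\st(A_\circ)\Big(1+\sx^g+\st(A_0\sx^{\tau g})A_0^{-1}\Big)\,.\]

Now multiply by $A_\circ^{-1}$ on the left and set $u=1$. By \eqref{eq: commute} and the relation $\chi(w,\tau g)=-\chi(g,w)$, the last terms in the two brackets become
\[\sx^g\exp\Big(-\!\sum_{w=(bv_1,\nu)}\!\chi(w,g)J(w)\sx^w\Big)\quad\text{and}\quad\sx^{\tau g}\exp\Big(-\!\sum_{w=(av_0,\nu)}\!\chi(\tau g,w)J(w)\sx^w\Big)\,.\]
By Lemma \ref{lem: lattice} and the symmetry $J(av_0,\nu)=J(av_1,-\nu)$, these are $xz^\lambda S_\lambda(y,z)$ and $yz^{-\lambda}S_\lambda(x,z^{-1})$. Finally, $\chi(g,C)=(C_1-C_0)/3+(\lambda,C_R)$.
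\end{proof}

\subsection{Weyl symmetry}

\begin{proposition}\label{prop: weyl}
The numbers $J(v,\nu)$ are invariant under the action of $W$ on $\nu$.
\end{proposition}

\begin{proof}
Fix $\sigma\in W$. The numbers $J(v,\sigma\nu)$ also satisfy all the identities \eqref{eq: main}, because $\sigma$ permutes $\Pi$. Let $D(v,\nu)=J(v,\nu)-J(v,\sigma\nu)$.

Say that $av_0+bv_1$ has \emph{level} $a+b$ if $a,b\geq1$, and level $a+b+1$ if $ab=0$. The level is the lowest total degree in $x,y$ in which the class enters \eqref{eq: main}. Assume that $D$ vanishes in levels less than $d$; we show that it vanishes in level $d$. In total degree $d$, the difference of the two versions of \eqref{eq: main} is linear in $D$.

We first treat the class $bv_1$ with $b=d-1$. For $b=1$ we have $D=0$ by Lemma \ref{lem: 27}. For $b\geq2$, the coefficient of $xy^b$ gives
\[\sum_\nu\Big(\frac{2b}3-(\lambda,\nu)\Big)D(bv_1,\nu)z^{\nu+\lambda}=\sum_\nu\Big(\frac{b-1}3+(\lambda,\nu)\Big)D(v_0+bv_1,\nu)z^\nu\,.\]
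The right hand side is an affine function of $\lambda$. So the left hand sides satisfy every affine relation that holds among the weights $\lambda\in\Pi$.

Order $R^\vee$ by a generic linear function, and suppose that $\mu$ is the largest weight with $D(bv_1,\mu)\neq0$. If $\lambda$ lies in the affine span of the smaller elements of $\Pi$, then the coefficient of $z^{\mu+\lambda}$ in the corresponding relation gives $(\lambda,\mu)=2b/3$. This applies to all but at most 7 elements of $\Pi$. These meet at most 35 of the 45 triples with sum zero. Summing over one of the remaining triples gives $0=2b$, a contradiction. Hence $D(bv_1,-)=0$, and $D(bv_0,-)=0$ by $\tau$-invariance.

For $a,b\geq1$ with $a+b=d$, the coefficient of $x^ay^bz^\nu$ now gives
\[\Big(\frac{b-a}3+(\lambda,\nu)\Big)D(av_0+bv_1,\nu)=0\qquad\text{for all }\lambda\in\Pi\,.\]
If the first factor vanishes for every $\lambda$, then $\nu=0$, and in that case $D=0$ by definition.
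\end{proof}

\section{Proof of Theorems \ref{thm: main} and \ref{thm: formula}}

\subsection{Expansion along a null direction}
Fix a triple $\lambda_1+\lambda_2+\lambda_3=0$ in $\Pi$. Choose $h\in R_\BC$ with $(h,h)=0$ whose orthogonal projection to the plane spanned by the triple is $\lambda_1$. The numbers $(\lambda_i,h)$ are then $\frac43,-\frac23,-\frac23$. We substitute
\[z^\nu=e^{\eta(\nu,h)}\,,\qquad\ep=\eta(\lambda,h)\,.\]

The basic invariants of $W$ have degrees $2,5,6,8,9,12$, and their gradients generate the module of equivariant polynomial maps $R_\BC\to R_\BC$ \cite{So}. The quadratic invariant vanishes at $h$. So a $W$-invariant Laurent polynomial in $z$ becomes its value at $z=1$ plus $O(\eta^5)$. A $W$-equivariant one with values in $R_\BC$ becomes a multiple of $\eta h$, plus $\eta^4$ times a vector, plus $O(\eta^5)$.

By Proposition \ref{prop: weyl}, this applies to $C_0$, $C_1$, $C_R$ and the two sums in $\log S_\lambda$. Hence there are series $s(y)$, $k(y)$ and $\gamma(x,y)$, independent of $\lambda$, such that
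\[z^\lambda S_\lambda(y,z)\approx s(y)\,e^{k(y)\ep}\,,\qquad(\lambda,C_R)\approx\gamma\ep\,.\]
Here $\approx$ means equality up to $O(\eta^5)$ and $\eta^4$ times a linear function of $\lambda$. Setting $\eta=0$ shows that $s=Z_{v_1}^{2/3}$. We will see in a moment that $s$ and $k$ are the series of Section \ref{sec: algebra}.

By Lemma \ref{lem: 27}, the coefficient of $y$ in $\log S_\lambda$ is
\[\sum_{\lambda'\in\Pi}\Big(\frac23+(\lambda,\lambda')\Big)e^{-\eta(\lambda',h)}=18-6\ep+O(\eta^2)\,.\]
So $s=1+18y+\ldots$ and $k=1-6y+\ldots$. Define $\Phi$ by \eqref{eq: Phi} using these series, and let $x'=K(x)$, $y'=K(y)$.

\begin{lemma}\label{lem: moments}
We have
\begin{equation}\label{eq: moments}
\Phi(y',x';-\ep)\equiv\Big(\frac{x'y'}{xy}\Big)^{1/3}e^{\gamma\ep}\,\Phi(x,y;\ep)\mod\ep^5\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\sum_j\Psi_j\ep^j$ be the difference of the two sides. By \eqref{eq: main}, we have $\sum_j\Psi_j\eta^j(\lambda,h)^j\approx0$. Taking $\lambda=\lambda_1$ shows that $\Psi_j=0$ for $j\leq3$. Summing the coefficient of $\eta^4$ over $\lambda_1,\lambda_2,\lambda_3$ removes the linear function and gives $\Psi_4=0$.
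\end{proof}

\subsection{Solving the equations}
Let $\mathsf E(y)=\sum_{b\geq1}e(M(v_0+bv_1))y^b$. By \eqref{eq: C}, at $z=1$ and modulo $x^2$ we have
\[C_0=x\,\mathsf E\,,\qquad C_1=xy\,\mathsf E'\,,\qquad\gamma=x\beta\]
for some series $\beta(y)$. Put $\mu=(y\mathsf E'-\mathsf E)/3$. With $s=s(y)$ and $k=k(y)$, the coefficient of $x$ in \eqref{eq: moments} is
\[se^{k\ep}-e^\ep\equiv\mu+\beta\ep+e^{-\ep}(p_0+p_1\ep)\mod\ep^5\,,\]
where
\[p_0=y(\mu+\mathsf E+18)\,,\qquad p_1=y(\beta+6)\,.\]
Taking derivatives at $\ep=0$, we get five equations
\[sk^j-1=(-1)^j(p_0-jp_1)+\delta_{j0}\,\mu+\delta_{j1}\,\beta\,,\qquad0\leq j\leq4\,.\]

We add the equations $j=2,3,4$ with coefficients $1,2,1$, then the equations $j=2,3$ with coefficients $1,1$, and then the equations $j=1,2,3$ with coefficients $1,2,1$. This gives
\[sk^2(1+k)^2=4\,,\qquad p_1=\frac4{1+k}-2\,,\qquad\beta=\frac4k-4\,.\]
Therefore
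\[y=\frac{p_1}{\beta+6}=\frac{k(1-k)}{(1+k)(2+k)}\,.\]
So $k$, $s$ and $\Phi$ are indeed the series of Section \ref{sec: algebra}.

\begin{proof}[Proof of Theorem \ref{thm: formula}]
Compare in \eqref{eq: moments} the values at $\ep=0$ and the second and third logarithmic derivatives. The factor $e^{\gamma\ep}$ does not contribute to any of them, and we obtain
\begin{equation}\label{eq: final}
K(\vartheta^\dagger)=\vartheta\,.
\end{equation}
The first two components of \eqref{eq: final} give \eqref{eq: twoequations}. Uniqueness is Lemma \ref{lem: unique}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Since $Z_{\tau v}=Z_v$, we may assume that $v=v_0$ or that $a,b\geq1$. In the second case the result follows from \eqref{eq: final} and Proposition \ref{prop: algebraic}.

In the first case, $Z_{v_0}=Z_{v_1}=s^{3/2}=r^3$ with $r=2/n$ and $n=k(1+k)$, where now $k=k(t)$. From \eqref{eq: k} we get
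\[\frac{(1+t)^2}t=\frac{4(1+4n)}{n(2-n)}=\frac{r(r+8)}{r-1}\,.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: heightone}]
The equations $j=2$ and $j=0$ give
\[p_0=\frac{(1-k)(7+5k)}{(1+k)^2}\,,\qquad\mu=\frac{4(1-k)^2}{k^2}\,.\]
Hence
\[\mathsf E+18=\frac{p_0}y-\mu=1+\frac{22}k-\frac4{k^2}-\frac2{1+k}\,.\]
With $\rho=(1-14y+y^2)^{1/2}$ we have $1/k=(1-3y-\rho)/(4y)$ and $1/(1+k)=(3-y-\rho)/4$. Substituting these and adding the term $e(M(v_0))=27$ gives the stated formula.
\end{proof}

\end{document}
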